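\documentclass[a4paper,12pt]{article}
\usepackage[hmargin=.7in,vmargin=1.1in]{geometry}
\usepackage{indentfirst,amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ib}{\bar I}

\begin{document}

\title{\Large\textbf{Exact ordering of the $I$--$C$ and Love--$C$ relations for condensate dark stars and other relativistic barotropes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove a comparison theorem for the rotational and tidal response of fluid stars in General Relativity. If one barotropic equation of state has a larger ratio $p/\rho$ than another at every enthalpy, then at equal compactness its stable stars have a larger dimensionless moment of inertia and larger gravito-electric Love numbers of every order. Neither the compactness nor the difference between the equations of state has to be small. For Bose-Einstein condensate dark stars it follows that the Lee-Huang-Yang (LHY) term strictly raises these quantities, for every boson mass $m$ and scattering length $a_s$. This extends earlier numerical results to the whole parameter space and corrects the reported sign of the shift in the moment of inertia. The $I$--$C$ and Love--$C$ curves are ordered by the product $ma_s$ and lie between those of the polytropes with exponents $2$ and $5/2$. Within the model, the mass, radius and moment of inertia of one stable star therefore determine both $m$ and $a_s$. At leading order in the weak-field regime, the relative shifts of the $I$--$C$, $\Lambda$--$C$ and $I$--$\Lambda$ relations are $0.237$, $0.579$ and $0.0049$ times $ma_s\sqrt C$.
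\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intr}

The mass and radius of a compact star say little about how its matter is distributed. Two further observables, the moment of inertia $I$ and the tidal deformability $\Lambda$, respond directly to that distribution, and so can separate objects of equal size but different composition. One such object is a star made of a Bose-Einstein condensate (BEC) of dark matter \cite{Colpi,BH,CH,LHC}. In the mean-field approximation its equation of state (EoS) is $p=K\rho^2$. The boson mass $m$ and the scattering length $a_s$ then enter only through $K=2\pi a_s/m^3$, and stellar structure cannot disentangle them.

\smallskip

Quantum fluctuations add the Lee-Huang-Yang (LHY) term to the pressure \cite{LHY}. Panotopoulos \cite{Pan} integrated the structure equations with this term for two choices of $(m,a_s)$, and found a larger quadrupolar Love number at given compactness $C=M/R$. Panotopoulos, Rinc\'on and Lopes \cite{PRL} set the same two models into slow rotation. They reported that the LHY term lowers $\Ib=I/M^3$ at fixed $C$ and changes the $I$--$\Lambda$ relation by a few per cent at most, and they proposed its imprint as a test of physics beyond mean field. Ilyas \cite{Ilyas} later computed twelve sequences. These share one $I$--$\Lambda$ curve to $0.13\%$, with the corrected sequences $0.05$--$0.10\%$ above the mean-field ones. All of these results are numerical and concern finitely many parameter values.

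\smallskip

The underlying question is not specific to condensates. The $I$--$C$ and Love--$C$ relations are only approximately universal \cite{LS,YY13,YY17}, and computations for polytropes show that stiffer matter gives a larger response \cite{Hinderer,DN,BP,PPL}. Analytic work includes variational bounds on $I$ \cite{SH}, studies of the incompressible limit and of expansions about it \cite{CCL,YL,Kyutoku}, and asymptotic expansions for piecewise polytropes \cite{Kamata}. Closest to our problem, Hu, Gao and Shao \cite{HGS} obtained the linear response of the $I$--$C$ relation to an arbitrary change $\delta\rho(p)$. Their kernel changes sign inside the star. We know of no published general criterion that decides, in full General Relativity, which of two $I$--$C$ or Love--$C$ curves lies higher.

\smallskip

Our approach borrows several ideas. We use the enthalpy as the radial coordinate, following Lindblom \cite{Lindblom}, and compare stars at equal values of the gravitational potential, as is done in uniqueness proofs for static stars \cite{LM}. The ratio $p/\rho$ has been used as a measure of stiffness in \cite{SM} and as a variable of the structure equations in \cite{LY}. Our continuity argument is a version of the sliding method \cite{BN}.

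\smallskip

This work makes three contributions. The first is the general criterion: the curves are ordered by the value of $p/\rho$ at equal enthalpy (Theorem~\ref{thm:main}). The second is its application to condensates, where it fixes the sign of the LHY shift for all parameters and shows that $(m,a_s)$ can be recovered from a single star (Theorem~\ref{thm:bec}). The sign is opposite to the one stated in the abstract of \cite{PRL}, although it agrees with the fits printed in that paper. The third is a calculation of the size of the shifts in weak fields. Section~\ref{sec:str} recasts the background, rotational and tidal equations. Section~\ref{sec:eos} introduces the models and proves the results, and Section~\ref{sec:disc} discusses their scope. We set $G=c=\hbar=1$.

\section{Structure equations and tidal response}
\label{sec:str}

We begin by writing the standard equations in variables for which the matter terms drop out of the rotational and tidal problems. We shall repeatedly use the following consequence of Gr\"onwall's inequality, which we call the \emph{comparison principle}. Suppose that $w_1'\ge f(t,w_1)$ and $w_2'\le f(t,w_2)$, with $f$ locally Lipschitz in $w$. If $w_1>w_2$ at one point, then $w_1>w_2$ at all later points.

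\subsection{Non-rotating stars}

A static star has the line element
\begin{equation}
ds^2=-e^{2\nu}dt^2+\frac{dr^2}{b^2}+r^2(d\vartheta^2+\sin^2\vartheta\,d\phi^2),\qquad b=\sqrt{1-\frac{2\M(r)}{r}},
\end{equation}
and obeys the Tolman-Oppenheimer-Volkoff equations
\begin{equation}\label{TOV}
\M'=4\pi r^2\rho,\qquad \nu'=\frac{\M+4\pi r^3p}{r^2b^2},\qquad p'=-(\rho+p)\nu',
\end{equation}
where $\rho$ is the energy density. The pressure vanishes at $r=R$, where $\M=M$ and the metric joins the Schwarzschild solution. Inside the star the enthalpy is
\begin{equation}
h=\int_0^p\frac{d\tilde p}{\rho+\tilde p}=\nu(R)-\nu(r).
\end{equation}

Throughout the paper an EoS is specified by a function $\rho(h)$ such that
\begin{enumerate}
\item[(a)] $\rho$ is positive, non-decreasing and locally Lipschitz for $h>0$;
\item[(b)] $\rho\ge c\,h^{N}$ near $h=0$, for some $c>0$ and $N<3$.
\end{enumerate}
The pressure follows from $dp/dh=\rho+p$ and $p(0)=0$. The surface density may be non-zero, and causality is not assumed.

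Each central enthalpy $h_c>0$ gives a unique regular solution, which depends continuously on $h_c$. This follows from the usual contraction argument for the integral form of (\ref{TOV}); see \cite{RS,RR}. The radius is finite, by the argument of \cite{RR}. Indeed, we may take $1<N<3$ in (b). An infinite star would have $h\ge\M/r\ge4\pi r^2\rho/3$, and hence both $h\ge{\rm const}/r$ and $h^{N-1}\le{\rm const}/r^2$ at large $r$, which is impossible. Continuous dependence extends to the surface, because the equations for $r(h)$ and $\M(h)$ are regular at $h=0$.

We introduce the dimensionless quantities
\begin{equation}
U=4\pi r^2\rho,\qquad P=4\pi r^2p,\qquad g=b\,r\nu',\qquad Y=b+g,
\end{equation}
and let a dot denote $b\,r\,d/dr$. Thus $\dot\nu=g$, which is positive for $r>0$, and $q=re^\nu$ satisfies $\dot q=Yq$. The second of Eqs.~(\ref{TOV}) reads $bg=\M/r+P$, or
\begin{equation}\label{constraint}
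2P=Y^2-g^2-1 .
\end{equation}
The other two give $\dot b=bg-P-U$ and $\dot P=2bP-(U+P)g$. Differentiating (\ref{constraint}) gives $\dot P=b\dot g+Y\dot b$, and therefore
\begin{align}
\dot g&=U+3P-gY,\label{gdot}\\
\dot Y&=Y^2-1-2g^2.\label{Ydot}
\end{align}
These equations also hold in the exterior. At the surface and beyond it, $b$, $g$ and $Y$ depend on $M/r$ alone, and
\begin{equation}\label{Yvac}
Y=\frac{1-M/r}{\sqrt{1-2M/r}}
\end{equation}
is strictly increasing in $M/r$. Near the centre $g\simeq2(\nu-\nu_c)\simeq4\pi(\rho_c+3p_c)r^2/3$ and $Y-1\simeq4\pi p_cr^2$, so that
\begin{equation}\label{centre}
\lim_{r\to0}\frac{Y-1}{\nu-\nu_c}=\frac{6}{3+\rho_c/p_c}.
\end{equation}

\begin{lemma}\label{lem:Y}
For every star and every $r>0$,
\begin{equation}
1<Y\le3,\qquad Y-1\le g\le\sqrt{Y^2-1},\qquad Y\le1+4(\nu-\nu_c).
\end{equation}
\end{lemma}

\begin{proof}
Since $P\ge0$, Eq.~(\ref{constraint}) gives $0<g^2\le Y^2-1$. Since $b\le1$, we have $g\ge Y-1$. Hence $\dot Y\le(Y-1)(3-Y)$, and $Y$, which starts at $1$, cannot exceed $3$. Finally, $dY/d\nu\le(Y^2-1)/g\le Y+1\le4$.
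\end{proof}

At the surface, $Y\le3$ is Bondi's compactness bound for non-negative density \cite{Bondi}.

\subsection{Slowly rotating stars}

Let the star rotate rigidly with a small angular velocity $\Omega$. Its angular velocity $\tilde\omega$ relative to the local inertial frames satisfies Hartle's equation \cite{Hartle},
\begin{equation}\label{hartle}
\frac1{r^4}\left(b\,e^{-\nu}r^4\tilde\omega'\right)'=16\pi(\rho+p)\frac{e^{-\nu}}{b}\,\tilde\omega .
\end{equation}
The regular solution may be taken positive, and it is then increasing. Outside the star $\tilde\omega=\Omega(1-2I/r^3)$.

In terms of $F=\dot{\tilde\omega}/\tilde\omega$, Eq.~(\ref{hartle}) becomes $\dot F=4(U+P)-F^2-(3b-g)F$. The density is removed by the substitution
\begin{equation}
X=F+2b-2g .
\end{equation}
Using the equations for $\dot b$ and $\dot g$ together with (\ref{constraint}), we obtain $\dot X=2-F^2-(3b-g)F-2b^2+2g^2$, that is,
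\begin{equation}\label{Xdot}
\dot X=2+XY-X^2-4gX .
\end{equation}
At the centre $X=2$. The function $X$ remains positive, because $\dot X=2$ at any zero. In the exterior $F=6bI/(r^3-2I)$ with $r^3>2I$. Hence, \emph{at an exterior point with given $M/r$, $\Ib$ is a strictly increasing function of $X$.}

The following estimate is what allows us to treat rotation at any field strength.

\begin{lemma}\label{lem:X}
For every star and every $r>0$,
\begin{equation}\label{Xbound}
X\le2-\frac45(Y-1)\qquad\text{and}\qquad \frac2X-X+Y\ge\frac34\,(Y^2-1).
\end{equation}
\end{lemma}

\begin{proof}
Put $Z=Y-1\in(0,2]$, $\psi=2-4Z/5>0$ and $D=X-\psi$. From (\ref{Ydot}), (\ref{Xdot}) and $g\ge Z$,
\[
\dot D\le2+X(1-3Z)-X^2+\tfrac45Z(2-Z).
\]
For $X\ge\psi$ the right-hand side decreases with $X$. At $X=\psi$ it equals $-2Z+\tfrac{24}{25}Z^2$, which is negative. Thus $D$ decreases wherever it is non-negative. As $D\to0$ at the centre, $D\le0$ everywhere.

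Since $2/X-X$ is decreasing, it suffices to check the second inequality at $X=\psi$. There
\[
\frac2\psi-\psi+Y-\frac34(Y^2-1)=Z\left(\frac4{5\psi}+\frac{15\psi}{16}-\frac{63}{40}\right)\ge Z\left(\sqrt3-\frac{63}{40}\right)>0,
\]
by the inequality of arithmetic and geometric means.
\end{proof}

\subsection{Gravito-electric tidal Love numbers}

A static even-parity perturbation of order $\ell\ge2$ is described by one metric function $H(r)$, with $H\propto r^\ell$ at the centre. In our variables its equation \cite{Hinderer,DN} is
\begin{equation}\label{Heq}
\ddot H+Y\dot H=\left[\ell(\ell+1)+4g^2-5U-9P-(U+P)\frac{d\rho}{dp}\right]H .
\end{equation}
Outside the star $H=a_P\hat P_\ell+a_Q\hat Q_\ell$. Here $\hat P_\ell$ and $\hat Q_\ell$ are the associated Legendre functions of order $2$ and argument $r/M-1$, normalised to behave as $(r/M)^\ell$ and $(r/M)^{-\ell-1}$ at infinity. The Love number and the dimensionless deformability are \cite{DN}
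\begin{equation}
k_\ell=\frac12\,C^{2\ell+1}\frac{a_Q}{a_P},\qquad \Lambda_\ell=\frac{2k_\ell}{(2\ell-1)!!\,C^{2\ell+1}},\qquad \Lambda\equiv\Lambda_2 .
\end{equation}

To eliminate the sound speed, let $L=(\ell-1)(\ell+2)/2\ge2$ and define $V$ by
\begin{equation}
LV=g\dot H-(\dot g-gY)H .
\end{equation}
The background equations give
\[
(\dot g-gY)^{\textstyle\cdot}=g\left[2+4g^2-5U-9P-(U+P)\frac{d\rho}{dp}\right],
\]
so that (\ref{Heq}) is equivalent to
\begin{equation}\label{HV}
\dot V=2gH,\qquad \left(\frac{qH}{g}\right)^{\textstyle\cdot}=\frac{LqV}{g^2}.
\end{equation}
For $\ell=2$ this is the homogeneous part of Hartle's quadrupole system \cite{Hartle}. Both $H$ and $V$ are continuous at the surface. When the surface density is non-zero, this reproduces the known jump $-4\pi R^3\rho/M$ of $y=rH'/H$ \cite{DN}.

We take $H>0$ near the centre, where $V\simeq2gH/(\ell+2)$ is then also positive. By (\ref{HV}), $V$ and $qH/g$ are positive and increasing for all $r>0$. The ratio $S=gV/H$ is therefore positive and finite. It tends to zero at the centre and obeys
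\begin{equation}\label{Sdot}
\dot S=2g^2+YS-\frac{LS^2}{g^2}.
\end{equation}
The growth of $qH/g$ also forces $a_P>0$, since $q\hat Q_\ell/g\to0$ at infinity.

In the exterior $LS=g^2(by+2Y)$. Moreover, as long as $H>0$, $y$ is a strictly decreasing function of $a_Q/a_P$, because the Wronskian $\hat P_\ell\hat Q_\ell'-\hat P_\ell'\hat Q_\ell$ is negative. Hence, \emph{at an exterior point with given $M/r$, $\Lambda_\ell$ is a strictly decreasing function of $S$.}

\section{Equations of state and ordering results}
\label{sec:eos}

\subsection{Condensate models and a scale-free measure of stiffness}

If $\rho$ and $p$ are divided by a constant $\kappa^2$, all masses and radii are multiplied by $\kappa$, whilst $h$, $C$, $\Ib$ and $k_\ell$ are unchanged. A larger pressure at given density therefore does not by itself shift the $I$--$C$ curve: changing $K$ in $p=K\rho^2$ has no effect on it. The scale-free content of an EoS is the function
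\begin{equation}
\sigma(h)=\frac{p}{\rho},
\end{equation}
which fixes the EoS up to rescaling through $d\ln p/dh=1+1/\sigma$. Condition (a) gives $\sigma\le e^h-1$, so $\sigma\to0$ at the surface. In terms of $\Gamma=d\ln p/d\ln\rho$,
\begin{equation}\label{sigmaGamma}
\frac{d\sigma}{dh}=\left(1-\frac1\Gamma\right)(1+\sigma),\qquad\text{so that}\qquad \ln(1+\sigma)=\int_0^h\left(1-\frac1\Gamma\right)d\tilde h .
\end{equation}

A dilute Bose gas of number density $n$ has the pressure \cite{LHY}
\begin{equation}
p=\frac{2\pi a_s}{m}\,n^2\left[1+\zeta\,\frac{64}{5\sqrt\pi}\sqrt{na_s^3}\right].
\end{equation}
As in \cite{PRL}, $\zeta=0$ gives the mean-field result and $\zeta=1$ includes the LHY term. With $x=Kmn$ this becomes
\begin{equation}\label{alpha}
Kp=x^2(1+\epsilon),\qquad \epsilon=\alpha\sqrt x,\qquad \alpha=\frac{32\sqrt2}{5\pi}\,\zeta\,ma_s .
\end{equation}
We consider two prescriptions for the energy density,
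\begin{equation}\label{closures}
\text{(I)}\quad K\rho=x,\qquad\qquad\text{(II)}\quad K\rho=x+x^2\left(1+\tfrac23\epsilon\right).
\end{equation}
The first reduces to $p=K\rho^2$ at mean-field level, as in \cite{Pan,PRL,Ilyas}. The second includes the interaction energy. Both satisfy (a) and (b). In both, $K$ only sets the scale, and the dimensionless relations depend on $\alpha$ alone.

\begin{lemma}\label{lem:LHY}
For either prescription, $\sigma(h;\alpha)$ is strictly increasing in $h$ and in $\alpha$. As $\alpha\to\infty$ it tends to the function $\sigma(h)$ of the polytrope $p\propto n^{5/2}$, with $\rho=mn$ in case {\rm(I)} and $\rho=mn+2p/3$ in case {\rm(II)}.
\end{lemma}

\begin{proof}
In case (I),
\[
\Gamma=2+\frac{\epsilon}{2(1+\epsilon)},\qquad \epsilon^2(1+\epsilon)=\alpha^2\sigma .
\]
At fixed $\sigma>0$, therefore, $\Gamma$ increases strictly from $2$ to $5/2$ as $\alpha$ runs from $0$ to $\infty$. By (\ref{sigmaGamma}),
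\[
h=\int_0^\sigma\frac{\Gamma}{\Gamma-1}\,\frac{d\tilde\sigma}{1+\tilde\sigma}
\]
increases with $\sigma$ and decreases with $\alpha$, and the claims follow.

In case (II), $e^h=(\rho+p)/(mn)=1+2x(1+5\epsilon/6)$. Hence
\[
\frac1{1+\sigma}=e^{-h}+(1-e^{-h})\,\frac{3+2\epsilon}{6+5\epsilon},\qquad \epsilon^2\left(1+\tfrac56\epsilon\right)=\tfrac12\alpha^2(e^h-1).
\]
The second relation shows that $\epsilon$ increases strictly with $\alpha$ and does not decrease with $h$. The fraction in the first decreases with $\epsilon$ from $1/2$ to $2/5$, and $2/5$ is its value for the stated polytrope.
\end{proof}

\subsection{Ordering at fixed compactness}

Beyond the maximum mass, one EoS may give several stars with the same compactness. We call a star \emph{primary} if all stars of the same EoS with lower central enthalpy are less compact. By Lemma~\ref{lem:Y} and (\ref{Yvac}), $C\to0$ as $h_c\to0$. Each attained compactness therefore belongs to exactly one primary star. We show in Sect.~\ref{sec:stable} that every star on the stable branch is primary.

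\begin{theorem}\label{thm:main}
Let two equations of state satisfy $\sigma_2(h)\ge\sigma_1(h)$ for $0<h\le h_1$. Consider the star of the first with central enthalpy $h_1$, whether stable or not. Then the second has a primary star of the same compactness, and
\begin{equation}
\Ib_2\ge\Ib_1,\qquad k_{\ell,2}\ge k_{\ell,1}\quad\text{for all }\ell\ge2 .
\end{equation}
All these inequalities are strict unless the two stars are rescaled copies of one another. In particular, they are strict if $\sigma_2>\sigma_1$ somewhere in $(0,h_1)$.
\end{theorem}

We first order the backgrounds and then the responses. For later use we allow star 1 to be surrounded by a layer of vacuum. Choose $r_*\ge R_1$, and set $C_*=M_1/r_*$. Label the points of star 1 by the depth $s=\nu(r_*)-\nu$, and let $s_1$ be the depth of its centre. For stars of the second EoS the depth is $s=h$. In both cases $d/d\nu=-d/ds$ is the outward derivative.

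\begin{proposition}\label{prop:bg}
Suppose that $p\le\sigma_2(s)\rho$ in star 1 for $0<s\le s_1$. Then the second EoS has a primary star of compactness $C_*$. Denoting its central enthalpy by $h_2$, either
\begin{enumerate}
\item[\rm(i)] $h_2<s_1$, and $g_2(s)<g_1(s)$ and $Y_2(s)<Y_1(s)$ for $0<s\le h_2$; or
\item[\rm(ii)] $h_2=s_1$, $r_*=R_1$, and the two stars are rescaled copies.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g_a(s)$, $Y_a(s)$ and $C(a)$ refer to the star of the second EoS with central enthalpy $a$, and put $Y_a=1$ for $s\ge a$. Lemma~\ref{lem:Y} gives $0\le Y_a-1\le4(a-s)$ for $s\le a$. Together with continuous dependence, this makes $Y_a(s)$ jointly continuous in $(a,s)$. We raise $a$ from zero and determine where $Y_a$ can first touch $Y_1$.

\smallskip\noindent
\emph{Step 1: there is no interior contact.} Suppose that $a<s_1$ and $Y_a\le Y_1$ on $[0,a]$. We claim that $g_a<g_1$ and $Y_a<Y_1$ on $(0,a]$. Define
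\[
\mathcal G(s,g,Y)=\left(3+\frac1{\sigma_2(s)}\right)\frac{Y^2-g^2-1}{2g}-Y ,
\]
which increases with $Y$ when $Y\ge g>0$. In star 1 we have $U\ge P/\sigma_2$, and in star $a$ equality holds. Since $Y_1\ge Y_a>g_a$, Eqs.~(\ref{constraint}) and (\ref{gdot}) give
\[
\frac{dg_1}{d\nu}\ge\mathcal G(s,g_1,Y_1),\qquad \frac{dg_a}{d\nu}=\mathcal G(s,g_a,Y_a)\le\mathcal G(s,g_a,Y_1).
\]
At $s=a$ we have $g_a=0<g_1$ and $Y_a=1<Y_1$. The comparison principle, applied from just outside this point, gives $g_a<g_1$ on $(0,a]$.

If $Y_a=Y_1$ at some $s\in(0,a)$, that point is a minimum of $Y_1-Y_a$, so the two derivatives agree there. But by (\ref{Ydot}),
\begin{equation}\label{dYdnu}
\frac{dY}{d\nu}=\frac{Y^2-1}{g}-2g ,
\end{equation}
which is strictly decreasing in $g$. This contradicts $g_a<g_1$ and proves the claim.

\smallskip\noindent
\emph{Step 2: sliding.} Let $h_2$ be the first $a\in(0,s_1)$ with $C(a)=C_*$, or $h_2=s_1$ if there is none. Let $\mathcal A$ be the set of $a\in(0,h_2)$ for which $Y_a<Y_1$ on $[0,a]$. This set is open, and it contains all small $a$ because $Y_a\le1+4a$ and $Y_1(0)>1$.

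It is also closed in $(0,h_2)$. At a limit point we have $Y_a\le Y_1$. The inequality is strict on $(0,a]$ by Step 1, and strict at $s=0$ by (\ref{Yvac}) and $C(a)<C_*$.

Thus $\mathcal A=(0,h_2)$, and $Y_{h_2}\le Y_1$ by continuity. We now write $g_2$ and $Y_2$ for the star with $a=h_2$. If $h_2<s_1$, this star is primary with compactness $C_*$, and Step 1 gives (i).

\smallskip\noindent
\emph{Step 3: coincident centres.} Suppose that $h_2=s_1$. Letting $a\uparrow s_1$, we obtain $g_2\le g_1$ and $\Delta\equiv Y_1-Y_2\ge0$. By (\ref{dYdnu}),
\[
\frac{d\Delta}{d\nu}\le\frac{Y_1^2-Y_2^2}{g_1}\le\frac{2Y_1}{g_1}\,\Delta=\Delta\,\frac{d\ln q_1^2}{d\nu}.
\]
Hence $\Delta/q_1^2$ does not increase outwards. At the centre, $q_1^2/(s_1-s)$ has a positive limit. The limit of $\Delta/(s_1-s)$ is non-positive by (\ref{centre}), since the central value of $p/\rho$ in star 1 is at most $\sigma_2(s_1)$. It follows that $\Delta\equiv0$.

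In particular $C(h_2)=C_*$, and the star is primary. Equation~(\ref{dYdnu}) gives $g_1\equiv g_2$. By (\ref{constraint}) and (\ref{gdot}), the functions $P$ and $U$ coincide as well, and so does $d\ln r/d\nu=b/g$. This is (ii).
\end{proof}

\begin{proposition}\label{prop:resp}
In case {\rm(i)} of Proposition~\ref{prop:bg}, $\Ib_2>\Ib_1$ and $\Lambda_{\ell,2}>\Lambda_{\ell,1}$ for all $\ell\ge2$.
\end{proposition}

\begin{proof}
At $s=0$ both stars have the same $M/r$, and hence the same $b$, $g$ and $Y$. By Sect.~\ref{sec:str}, it suffices to show that $S_2<S_1$ and $X_2>X_1$ there.

\smallskip\noindent
\emph{Tides.} By (\ref{Sdot}),
\[
\frac{dS}{d\nu}=\Phi(S,g,Y)\equiv2g+\frac{YS}{g}-\frac{LS^2}{g^3}.
\]
For $S>0$ we have $\partial_Y\Phi>0$. Also
\[
\partial_g\Phi=2-Y\,\frac{S}{g^2}+3L\left(\frac{S}{g^2}\right)^2>0,
\]
because the discriminant of this quadratic is $Y^2-24L\le9-48<0$. Therefore $dS_2/d\nu\le\Phi(S_2,g_1,Y_1)$. At $s=h_2$ we have $S_2=0<S_1$, and the comparison principle gives $S_2<S_1$ at $s=0$.

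\smallskip\noindent
\emph{Rotation.} We use the variable $T=\ln X-Y/4$. By (\ref{Ydot}) and (\ref{Xdot}),
\[
\frac{dT}{d\nu}=\Psi(T,g,Y)\equiv\frac1g\left[\frac2X-X+Y-\frac{Y^2-1}{4}\right]-4+\frac g2,\qquad X=e^{T+Y/4}.
\]
At fixed $T$,
\begin{align*}
\partial_Y\Psi&=\frac1{4g}\left[4-\frac2X-X-2Y\right],\\
\partial_g\Psi&=-\frac1{g^2}\left[\frac2X-X+Y-\frac{Y^2-1}4-\frac{g^2}2\right].
\end{align*}
The first derivative is negative whenever $Y\ge1$, since $X+2/X\ge2\sqrt2$. The second is non-positive at $(T_1,g,Y_1)$ for all $0<g\le g_1$, by Lemma~\ref{lem:X} and $g_1^2\le Y_1^2-1$. Lowering first $g$ and then $Y$, we find
\[
\frac{dT_1}{d\nu}=\Psi(T_1,g_1,Y_1)\le\Psi(T_1,g_2,Y_1)\le\Psi(T_1,g_2,Y_2).
\]
At $s=h_2$ we have $X_2=2>X_1$ and $Y_2=1<Y_1$, so $T_2>T_1$. The comparison principle, applied from just outside this point, gives $T_2>T_1$ at $s=0$. As $Y_1=Y_2$ there, $X_2>X_1$.
\end{proof}

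\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the two propositions with $r_*=R_1$. At equal compactness, $k_\ell$ and $\Lambda_\ell$ are ordered in the same way. In case (ii) the functions $\sigma_1$ and $\sigma_2$ agree on $(0,h_1)$.
\end{proof}

Combining the theorem with (\ref{sigmaGamma}) gives the following.

\begin{corollary}\label{cor:poly}
For primary stars of the polytropes $p\propto\rho^\Gamma$ with $\Gamma>4/3$, the values of $\Ib$ and $k_\ell$ at fixed compactness increase strictly with $\Gamma$. If an EoS satisfies $4/3<\Gamma_-\le d\ln p/d\ln\rho\le\Gamma_+$, then its primary $I$--$C$ and Love--$C$ curves lie between those of the polytropes $\Gamma_-$ and $\Gamma_+$, wherever the curves being compared are defined.
\end{corollary}

The theorem can be checked against Eq.~(45) of \cite{HGS}, which concerns a Newtonian star of uniform density. With $z=p/p_c$, a small change of the EoS gives $\delta\sigma/\sigma=z^{-1}\int_0^z(\delta\rho/\rho)\,d\tilde z-\delta\rho/\rho$ at fixed $h$. One integration by parts then turns their sign-changing kernel into a positive one:
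\begin{equation}
\delta\ln\Ib\,\big|_C=\int_0^1\sqrt{1-z}\left(1-\frac52z\right)\frac{\delta\rho}{\rho}\,dz=\frac32\int_0^1z\sqrt{1-z}\;\frac{\delta\sigma}{\sigma}\,dz .
\end{equation}

\subsection{The stable branch}
\label{sec:stable}

By the \emph{stable branch} we mean the initial range of $h_c$ on which $M$ increases strictly, up to and including the first maximum of the mass. This is the branch selected by the turning-point criterion; see \cite{HL} for a rigorous treatment, in which the variation of $M/R$ along the sequence also plays a role. We use only the monotonicity of $M$.

\begin{proposition}\label{prop:branch}
Every star on the stable branch is primary, so that $C$ increases strictly along it. If $\sigma(h)$ is non-decreasing, then $\Ib$ and every $\Lambda_\ell$ are strictly decreasing functions of $C$ on the primary stars.
\end{proposition}

\begin{proof}
Suppose that star 1 lies on the stable branch and is not primary. Apply Proposition~\ref{prop:bg} with the same EoS on both sides and $r_*=R_1$. We are in case (i), so $h_2<h_1$, $Y_2<Y_1$ for small $s>0$, and $Y_2=Y_1$ at $s=0$. For both stars the pair $(r,Y)$ solves (\ref{dYdnu}) together with
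\[
\frac{dr}{d\nu}=\frac{r(Y-g)}{g},\qquad g=\sqrt{Y^2-1-8\pi r^2p(s)} .
\]
This system is regular at $s=0$.

If $R_1=R_2$, uniqueness gives $Y_1=Y_2$ near the surface, which is false. If $R_1>R_2$, then $r_1>r_2$ near the surface. The right-hand side of (\ref{dYdnu}) is non-decreasing in $r$, so the comparison principle carries $Y_1>Y_2$ up to $s=0$, which is also false. Hence $R_1<R_2$. Since the two stars are equally compact, $M_1<M_2$. This contradicts $h_2<h_1$ on the stable branch.

For the second statement, take two primary stars with $C_2<C_1$, and choose $r_*=M_1/C_2>R_1$. In the matter of star 1 we have $h<s$, so $p=\sigma(h)\rho\le\sigma(s)\rho$. In the vacuum layer this inequality is trivial. Proposition~\ref{prop:bg} therefore applies. Case (ii) is excluded because $r_*>R_1$, and Proposition~\ref{prop:resp} gives the result.
\end{proof}

\subsection{Consequences for condensate dark stars}

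Fix one of the prescriptions (\ref{closures}). Let $\Ib(C,\alpha)$ and $\Lambda_\ell(C,\alpha)$ refer to the primary star of compactness $C$. Whenever the stable branch reaches that compactness, this is the stable star. A subscript $5/2$ refers to the limiting polytrope of Lemma~\ref{lem:LHY}.

\begin{theorem}\label{thm:bec}
A compactness attained for one value of $\alpha$ is attained for all larger values. The functions $\Ib(C,\alpha)$ and $\Lambda_\ell(C,\alpha)$, $\ell\ge2$, are strictly increasing in $\alpha$ and strictly decreasing in $C$. For every $\alpha>0$,
\begin{equation}\label{band}
\Ib(C,0)<\Ib(C,\alpha)<\Ib_{5/2}(C),\qquad \Lambda_\ell(C,0)<\Lambda_\ell(C,\alpha)<\Lambda_{\ell,5/2}(C),
\end{equation}
where each inequality holds whenever its left-hand side is defined. For $\zeta=1$, the mass and radius of a stable star, together with either $I$ or any one $\Lambda_\ell$, determine $m$ and $a_s$ uniquely.
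\end{theorem}

\begin{proof}
Lemma~\ref{lem:LHY} and Theorem~\ref{thm:main} give the first statement, the dependence on $\alpha$ and the bounds (\ref{band}). The dependence on $C$ follows from Proposition~\ref{prop:branch}.

For the last statement, $M$ and $R$ give $C$. Strict monotonicity then gives $\alpha$, and hence $ma_s$ by (\ref{alpha}). The primary star with these values of $C$ and $\alpha$ is unique up to scale, and its radius is proportional to $\sqrt K$. Thus $R$ gives $K$. Finally, $m^4=2\pi(ma_s)/K$.
\end{proof}

Two further consequences are immediate. First, $\Ib$ is a strictly increasing function of $\Lambda$ along each stable sequence, as was seen numerically in \cite{PRL}. Secondly, at fixed $\Lambda$ the compactness increases with $\alpha$. A mean-field analysis of a measured pair $(M,\Lambda)$ therefore overestimates the radius.

We can now revisit the two models of \cite{PRL}. Model A has $m=0.50$~GeV and $a_s=0.10$~fm, and Model B has $m=0.45$~GeV and $a_s=0.11$~fm. At $\zeta=1$ they have $\alpha=0.730$ and $\alpha=0.723$, so they sample almost the same member of the family. At $\zeta=0$ their dimensionless relations are identical, and the differences between the corresponding fits can only be numerical. Subtracting the two fits given in \cite{PRL} for Model A yields
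\begin{equation}\label{fitdiff}
\Ib_{\zeta=1}-\Ib_{\zeta=0}=0.08262+\frac{0.01975}{C}+\frac{0.000991}{C^2}>0 .
\end{equation}
This agrees with Theorem~\ref{thm:bec}. The reduction stated in the abstract of \cite{PRL} cannot occur on the stable branch for any $(m,a_s)$.

\subsection{Size of the shifts in weak fields}

The theorems fix the signs of the shifts. To find their size we use first-order perturbation theory about the Newtonian mean-field star, for which the two prescriptions agree. In this limit $h=2x(1+5\epsilon/6)$. With $\theta=h/h_c$ and $\xi=r\sqrt{2\pi/K}$, Poisson's equation reads, to first order in $\alpha$,
\begin{equation}
\theta''+\frac2\xi\theta'+\theta=\eta f(\theta),\qquad f(\theta)=\theta^{3/2},\qquad \eta=\frac{5\alpha}{6}\sqrt{\frac{h_c}2}.
\end{equation}
The unperturbed solution is $\theta_0=\sin\xi/\xi$, and it has $h_c=C$. At this order, therefore,
\begin{equation}
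\eta=\frac{16}{3\pi}\,\zeta\,ma_s\sqrt C .
\end{equation}
The results involve three integrals,
\begin{equation}\label{ints}
A_1=\int_0^\pi\xi^2\theta_0f(\theta_0)\,d\xi,\qquad A_2=\int_0^\pi\xi^2f(\theta_0)\,d\xi,\qquad A_3=\int_0^\pi\xi^2j_2(\xi)^2f'(\theta_0)\,d\xi ,
\end{equation}
where $j_2$ is the spherical Bessel function.

We start with the moment of inertia. The function $u=\xi\theta$ is
\[
u=\sin\xi+\eta\int_0^\xi\sin(\xi-t)\,t\,f(\theta_0(t))\,dt .
\]
Let $\xi_R$ be its first zero, and put $B=\int_0^\pi\xi f(\theta_0)\cos\xi\,d\xi$. Then
\[
\xi_R=\pi+\eta A_1,\qquad u'(\xi_R)=-(1+\eta B),\qquad \int_0^{\xi_R}\xi u\,d\xi=\pi+\eta(\pi B+A_1+A_2).
\]
The density is proportional to $-u''/\xi$. Integrating by parts, we find that $B$ cancels and
\begin{equation}\label{dI}
\frac{I}{MR^2}=\frac23+\frac{4\int_0^{\xi_R}\xi u\,d\xi}{\xi_R^3\,u'(\xi_R)}=\frac23-\frac4{\pi^2}+\frac{4\eta}{\pi^3}\,(2A_1-A_2).
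\end{equation}

For the tide, the Newtonian limit of (\ref{Heq}) with $\ell=2$ is
\[
\xi y'+y^2+y-6+\xi^2\left[1-\eta f'(\theta_0)\right]=0 .
\]
The unperturbed solution $y_0=\xi j_2'/j_2$ has $y_0(\pi)=\pi^2/3-3$ and $y_0'(\pi)=\pi(6-\pi^2)/9$. The correction satisfies $(\xi j_2^2\,\delta y)'=\eta\,\xi^2j_2^2f'(\theta_0)$. Using $j_2(\pi)=3/\pi^2$ and including the displacement of the surface, we obtain
\[
y_R=\frac{\pi^2}3-3+\frac{\pi\eta}{9}\left[\pi^2A_3-(\pi^2-6)A_1\right].
\]
Hence
\begin{equation}\label{dk}
k_2=\frac{2-y_R}{2(3+y_R)}=\frac{15-\pi^2}{2\pi^2}+\frac{5\eta}{2\pi^3}\left[(\pi^2-6)A_1-\pi^2A_3\right].
\end{equation}
As a check, the choice $f=\theta$ merely rescales $K$. It gives $A_1=\pi/2$, $A_2=\pi$ and $A_3=(\pi^2-6)/(2\pi)$, and both corrections vanish.

For $f=\theta^{3/2}$, each integrand in (\ref{ints}) is $(1-\xi^2/\pi^2)^{1/2}$ times a power series in $\xi^2$ that converges for $|\xi|<2\pi$. Termwise integration gives $A_1\simeq1.21199$, $A_2\simeq2.14157$ and $A_3\simeq0.363755$. Along a Newtonian sequence $\Ib\propto\Lambda^{2/5}$, so the leading shifts are
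\begin{align}
\delta\ln\Ib\,\big|_C&\simeq0.13938\,\eta\simeq0.237\,\zeta ma_s\sqrt C,\label{s1}\\
\delta\ln\Lambda\,\big|_C&\simeq0.34118\,\eta\simeq0.579\,\zeta ma_s\sqrt C,\label{s2}\\
\delta\ln\Ib\,\big|_\Lambda=\delta\ln\Ib\,\big|_C-\tfrac25\,\delta\ln\Lambda\,\big|_C&\simeq0.0029\,\eta\simeq0.0049\,\zeta ma_s\sqrt C.\label{s3}
\end{align}
Terms of relative order $C$ and $\eta$ have been neglected. At this order the $I$--$\Lambda$ relation moves about $48$ times less than the $I$--$C$ relation.

For Model A at $C=0.1$, Eqs.~(\ref{s1})--(\ref{s3}) give $1.9\%$, $4.6\%$ and $0.04\%$. These values are only indicative, as the neglected terms are no longer very small there. They agree in sign and order of magnitude with the $1.3\%$ implied by (\ref{fitdiff}), and with the $I$--$\Lambda$ offset found in \cite{Ilyas}.

\section{Discussion and final remarks}
\label{sec:disc}

We have shown that the $I$--$C$ and Love--$C$ relations of relativistic stars are ordered by one scale-free function, the ratio $p/\rho$ at given enthalpy. The result holds at every gravito-electric multipole order and along the entire stable branch. It also gives a precise form to the approximate universality of these relations. A family of equations of state whose functions $\sigma(h)$ lie between those of two reference models has its curves between the two reference curves, however its sound speed varies within that band.

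For condensate dark stars, the LHY term raises $\sigma(h)$, and with it $\Ib$ and every $k_\ell$ at fixed compactness. The shift grows strictly with $ma_s$, which removes the mean-field degeneracy between the boson mass and the scattering length. It is also bounded: a stable star outside the band (\ref{band}) is incompatible with the model for all parameter values. Equations~(\ref{s1})--(\ref{s3}) suggest that a practical test needs a radius measurement, since the effect nearly cancels in the $I$--$\Lambda$ plane.

Any such inference depends on the prescription for the energy density. The mean-field models $\rho=\sqrt{p/K}+\chi p$ include prescription (I) for $\chi=0$, prescription (II) for $\chi=1$ and the relativistic scalar-field EoS \cite{Colpi,CH} for $\chi=3$. They satisfy
\[
1+\frac1\sigma=\frac{\chi+1}{1-e^{-(\chi+1)h/2}},
\]
which increases with $\chi$. By Theorem~\ref{thm:main}, these relativistic terms lower $\Ib$ and $k_\ell$ at fixed compactness. They act against the LHY term and must be modelled together with it.

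Some questions remain open. We have obtained the sign and size of the $I$--$\Lambda$ shift only at leading order, and have not proved that this relation is ordered in strong fields. Our hypotheses exclude density jumps in the interior. Finally, the spin-induced quadrupole moment appears at second order in $\Omega$, and we do not know whether it obeys a similar comparison theorem.

\end{document}
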